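\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Vh}{\widehat{\mathcal V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\Us}{\mathsf{U}}
\newcommand{\lab}[1]{\langle #1\rangle}

\title{Modular invariance of affine Temperley--Lieb characters\\ at arbitrary loop weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the modular transformation of every irreducible character of the affine Temperley--Lieb category, for every loop weight $\beta=-q-q^{-1}$. An irreducible character transforms into a discrete sum of irreducible characters only when $q^2$ has finite order $h$, and then only for $(h-1)^2$ modules. We prove that these modules obey the Verlinde fusion rules, as conjectured by Ikhlef for $\beta=2\cos(\pi/h)$. For modules of arbitrary length and for any $q$, we show that a finite family of characters closed under the modular group always has a congruence kernel, and we determine the representations which occur.
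\end{abstract}

\section{Introduction}

The torus partition function of a lattice model with Temperley--Lieb (TL) interactions is a sum of traces over modules of the affine TL category \cite{GL98}. Exchanging the two cycles of the torus is an exact operation at finite size, so one may ask how the irreducible characters transform under it. Related identities have a long history. Loop partition functions were expanded over sectors with fixed numbers of legs in \cite{DSZ87,RJ07,MKP25}, and a lattice modular transformation appears in \cite{PS90}. For a spherical fusion category, traces of rotations are generalised Frobenius--Schur indicators, whose modular covariance was proved in \cite{NS10}.
\medskip

Our starting point is the work of Ikhlef \cite{Ik1}. It gives a recursive algorithm for decomposing the space of states of a face model. For $q=e^{i\pi(h-1)/h}$, it then derives the modular $S$-matrix of $(h-1)^2$ simple modules $\I_{s\bar s}$. The derivation uses a decomposition of the twisted $A_n$ model which is checked there by computer algebra for several values of the parameters. The Verlinde formula leads to a conjecture for the fusion of the $\I_{s\bar s}$ under the product of \cite{IMD25}. Analogous fusion rules were later obtained in \cite{Ik2} when $q$ is not a root of unity.
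\medskip

Here we treat all $q\in\C^\times$ and all modules which are finite-dimensional at each system size. Theorem~\ref{th:S} gives the modular transformation of every irreducible character. In general it is an integral over the twist parameter. For $(h-1)^2$ modules at each root of unity, which we call \emph{minimal}, it is a finite sum. Theorem~\ref{th:finite} shows that no other simple module has a discrete transformation law. Theorem~\ref{th:cong} describes the representation generated by any character whose modular orbit spans a finite-dimensional space. In particular, closed finite families of characters have a congruence kernel, with no assumption of unitarity, semisimplicity or an underlying fusion category. Theorem~\ref{th:fusion} proves the fusion conjecture of \cite{Ik1} and extends it to all roots of unity. As applications, we prove the twisted $A_n$ decomposition and obtain an ADE classification on the lattice.
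\medskip

The method is to write characters in the Chebyshev basis of curves on the torus introduced by Frohman and Gelca \cite{FG00}, where standard characters become plane waves on $\Z^2$. Chebyshev transforms of dimensions were used to find annular multiplicities in \cite{Jones01}. Theorem~\ref{th:cong} is a lattice counterpart of the finiteness of twists \cite{Vafa88,AM88} and of the congruence property \cite{CG99,Bantay03,NS10} in rational theories. The idea of deriving a congruence property from a Galois symmetry comes from the latter works.

\section{Characters on the torus}

\subsection{Definitions}

\paragraph{Modules.}
Fix $q\in\C^\times$ and $y$ with $y^2=q$. Let $\TL^a(N,N')$ be the span of annular diagrams from $N'$ to $N$ nodes, in which contractible loops have weight $\beta=-q-q^{-1}$. We write $\Omega$ for the shift by one node and $f\in\TL^a(0,0)$ for the non-contractible loop. A \emph{module} $A$ is a sequence of finite-dimensional spaces $A(N)$ with an action of these diagrams. It may have infinite length.

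The standard module $W_\lambda$, with label $\lambda=(n,z)$, is generated by a state with $n$ legs. On this state $\Omega=z$ if $n\geq1$, and $f=z+z^{-1}$ if $n=0$. Our $n$ is the $2k$ of \cite{Ik1}. We allow $n<0$ by identifying $(n,z)$ with $(-n,z^{-1})$, and we call $|n|$ the \emph{level}. The simple quotients $I_\lambda$ of the $W_\lambda$ are all the simple modules \cite{GL98}. For $s,x\in\Z$ and $\eps=\pm1$, we put
\begin{equation}
\lab{s,x}_\eps:=(s-x,\ \eps\,y^{s+x}).
\end{equation}
We use the following theorem of Graham and Lehrer \cite[Thm.~5.1]{GL98}, see also \cite[Sec.~2]{PSA23}. Let $\preceq$ be the partial order generated by
\begin{equation}\label{eq:order}
\lab{s,x}_\eps\prec\lab{s,-x}_\eps\qquad(s,x\geq1).
\end{equation}
Then the composition multiplicity $[W_\mu:I_\lambda]$ is $1$ if $\mu\preceq\lambda$, and $0$ otherwise. The label $(0,i)$ at $\beta=0$, which is set aside in these references, is treated in Appendix~\ref{app:A}.

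\paragraph{Minimal modules.}
If $q$ is a root of unity, we write $q=e^{i\pi h'/h}$ with $h\geq1$ and $\gcd(h,h')=1$, and we set $\sigma=q^h=\pm1$. The \emph{minimal modules} are
\begin{equation}
\I^\eps_{s\bar s}:=I_{\lab{s,\bar s}_\eps},\qquad 1\leq s,\bar s\leq h-1,\quad \eps=\pm1 .
\end{equation}
The only coincidences are $\I^\eps_{s\bar s}=\I^{\sigma\eps}_{h-s,h-\bar s}$. Since $\sigma=-1$ for even $h$, there are exactly $(h-1)^2$ minimal modules. There are none if $q$ is not a root of unity. The module $\I_{s\bar s}$ of \cite{Ik1} corresponds to $\eps=(-1)^s$.

\paragraph{Characters.}
Gluing the two boundaries of a diagram in $\TL^a(N,N)$ produces loops on a torus. The non-contractible ones are $d\geq 0$ parallel copies of one curve. They are described by a vector $\pm(a,b)\in\Z^2$ with $\gcd(a,b)=d$. We choose coordinates so that $\Omega^b$ on $a\geq1$ nodes gives $(a,b)$, and $f^b$ gives $(0,b)$.

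The trace of a diagram on $A(N)$ depends only on this loop configuration. Indeed, a diagram with fewer than $N$ through-lines factors as $\lambda_1\lambda_2$ through a smaller size, and passing to $\lambda_2\lambda_1$ changes neither the trace nor the loops. Iterating, we reach a power of $\beta$ times $\Omega^b$ or $f^b$. All traces are thus encoded in the even function $t_A$ on $\Z^2$ defined by
\[
t_A(a,b)=\tr_{A(a)}\Omega^b\quad(a\geq1),\qquad t_A(0,b)=\tr_{A(0)}f^{|b|}.
\]
Let $C_d(x)=\sum_jc_{dj}x^j$ be the polynomial with $C_d(z+z^{-1})=z^d+z^{-d}$. For a primitive vector $\gamma$ and $d\geq0$, we set
\begin{equation}\label{eq:X}
X_A(d\gamma):=\sum_jc_{dj}\,t_A(j\gamma),\qquad\text{so that}\qquad
t_A(d\gamma)=\frac12\sum_{i=0}^d\binom di X_A\big((d-2i)\gamma\big).
\end{equation}
We call $X_A$ the \emph{character} of $A$. The modular group $\Gamma=SL_2(\Z)$ acts on even functions on $\Z^2$, compatibly with \eqref{eq:X}. We write
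\begin{equation}
(\Ss X)(a,b)=X(b,-a),\qquad(\Ts X)(a,b)=X(a,b+a),\qquad(\Us X)(a,b)=X(a+b,b),
\end{equation}
so that $\Us=\Ss\Ts^{-1}\Ss$. Here $\Ss$ is the quarter turn $\mu\mapsto\tilde\mu$ of \cite{Ik1}, and $\Ts$ is the insertion of $\Omega^N$. Every identity between characters below is therefore an exact identity between traces on finite lattices.

\subsection{Decomposition over simple modules}

\begin{property}\label{pr:W}
The character of $W_{n,z}$ is
\begin{equation}
w_{n,z}(a,b)=\delta_{a,n}\,z^b+\delta_{a,-n}\,z^{-b}.
\end{equation}
\end{property}

\begin{proof}
Take $n\geq0$. The case $a=0$ is the definition of $C_d$. Let $a\geq1$, and write $(a,b)=d(a_0,b_0)$ with $(a_0,b_0)$ primitive. The link states of $W_{n,z}(a)$ correspond to the subsets of $\Z/a\Z$ with $(a-n)/2$ elements, namely the nodes at which an arch opens. The shift permutes them up to twist factors.

The states fixed by $\Omega^b$ are those of period $d$. They exist only if $n=(d-2i)a_0$ for an integer $0\leq i\leq d/2$, and there are then $\binom di$ of them. Each has $d-2i$ legs per period, so $\Omega^b=(\Omega^d)^{b_0}$ multiplies it by $z^{(d-2i)b_0}$. Hence $t(a,b)=\binom di z^{(d-2i)b_0}$ if such an $i$ exists, and $t(a,b)=0$ otherwise. This is the second formula in \eqref{eq:X} with $X=w_{n,z}$.
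\end{proof}

The restriction of a module $A$ to sizes at most $N$ has a finite composition series. Its factors are restrictions of modules $I_\lambda$ of level at most $N$, with multiplicities $[A:I_\lambda]$ independent of $N$. Thus $X_A=\sum_\lambda[A:I_\lambda]X_{I_\lambda}$, with finitely many terms at each level. Since the matrix $[W_\mu:I_\lambda]$ is unitriangular, we obtain the following.

\begin{property}\label{pr:dec}
For every module $A$ there are integers $m_\mu$, finitely many of them nonzero at each level, such that
\begin{equation}\label{eq:dec}
X_A=\sum_\mu m_\mu\,w_\mu,\qquad [A:I_\lambda]=\sum_{\mu\preceq\lambda}m_\mu .
\end{equation}
The $m_{0,z}$ are the multiplicities of the eigenvalues $z+z^{-1}$ of $f$. For $n\geq1$, the $m_{n,z}$ are determined by $X_A(n,b)=\sum_zm_{n,z}z^b$.
\end{property}

In particular, the irreducible characters are linearly independent. Formula \eqref{eq:dec} gives the multiplicities from traces of powers of $\Omega$ and $f$, without constructing seed states.

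\subsection{The irreducible characters}

At a root of unity, and for fixed $s\notin h\Z$, let $\ell(x)$ be the number of multiples of $h$ between $s$ and $x\notin h\Z$. The next property is proved in Appendix~\ref{app:A}.

\begin{property}\label{pr:I}
Every label $\lambda$ is of one of three types.
\begin{enumerate}
\item[(I)] $q$ is not a root of unity and $\lambda=\lab{s,x}_\eps$ with $sx>0$, or $q$ is a root of unity and $\lambda=\lab{s,x}_\eps$ with $s$ or $x$ in $h\Z$. Then $X_{I_\lambda}=w_\lambda-w_{\lambda^+}$, where $\lambda^+=\lab{s,x^+}_\eps$. In the first case $x^+=-x$. In the second, $x^+$ is a point of $\pm x+2h\Z$ nearest to $s$ among those with $|x^+-s|>|x-s|$.
\item[(II)] $q$ is a root of unity and $\lambda=\lab{s,x}_\eps$ with $s,x\notin h\Z$. Then
\begin{equation}\label{eq:II}
X_{I_\lambda}=w_\lambda+\sum_{x'\in\pm x+2h\Z,\ \ell(x')>\ell(x)}(-1)^{\ell(x')-\ell(x)}\,w_{\lab{s,x'}_\eps}.
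\end{equation}
\item[(III)] In all other cases, $X_{I_\lambda}=w_\lambda$.
\end{enumerate}
\end{property}

The minimal modules are those of type (II) with $\ell(x)=0$. Their characters are
\[
X^\eps_{s\bar s}=\sum_{j\in\Z}\big(w_{\lab{s,\bar s+2jh}_\eps}-w_{\lab{s,-\bar s+2jh}_\eps}\big).
\]
Let $\delta[\,\cdot\,]$ denote the indicator of a congruence modulo $2h$. Property~\ref{pr:W} gives
\begin{equation}\label{eq:min}
X^\eps_{s\bar s}=\sum_{\eta,\bar\eta=\pm1}\eta\bar\eta\;\phi^\eps_{\eta s,\bar\eta\bar s},
\qquad
\phi^\eps_{s\bar s}(a,b):=\eps^b\,y^{-ab}\,q^{sb}\;\delta[a\equiv s-\bar s].
\end{equation}
The functions $\phi^\eps_{s\bar s}$ are $2h$-periodic in $s$ and in $\bar s$. Hence the expression for $X^\eps_{s\bar s}$ vanishes if $s$ or $\bar s$ is $0$ or $h$.

\section{Modular invariance}

\subsection{Transformation of the irreducible characters}

For a label $\lambda=(n,z)$ written with $n\geq0$, put $e_\lambda(n',z')=z^{-n'}z'^{\,-n}$. We define a kernel $K_\lambda$ according to the type of $\lambda$:
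\begin{equation}
\text{(I)}\ \ e_\lambda-e_{\lambda^+},\qquad
\text{(II)}\ \ e_\lambda+\frac{e_{\lambda_2}+e_{\lambda_2'}-e_{\lambda_1}-e_{\lambda_1'}}{1-\sigma^{n'}z'^{\,-2h}},\qquad
\text{(III)}\ \ e_\lambda .
\end{equation}
Here $\lambda_j,\lambda_j'$ are the two labels in \eqref{eq:II} with $\ell(x')=\ell(x)+j$.

\begin{theorem}\label{th:S}
Let $q\in\C^\times$, and fix $r>1$ which is not an integer power of $|y|$. For every $\lambda=(n,z)$, one has $\Ts X_{I_\lambda}=z^nX_{I_\lambda}$ and
\begin{equation}\label{eq:Sint}
\Ss X_{I_\lambda}=\sum_{n'\in\Z}\oint_{|z'|=r}\frac{dz'}{2i\pi z'}\,K_\lambda(n',z')\,X_{I_{n',z'}} .
\end{equation}
At any root of unity, the minimal characters also satisfy
\begin{equation}\label{eq:Smin}
\Ss X^\eps_{s\bar s}=\frac1h\sum_{t,\bar t=1}^{h-1}\ \sum_{\eps'=\pm1}\eps^{t+\bar t}\,\eps'^{\,s+\bar s}\,
\sin\frac{\pi h'st}{h}\,\sin\frac{\pi h'\bar s\bar t}{h}\;X^{\eps'}_{t\bar t}.
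\end{equation}
\end{theorem}

\begin{proof}
The operator $\Omega^N$ acts on $W_{n,z}(N)$ as $z^n$, which gives the action of $\Ts$. All labels on the contour are of type (III), so $X_{I_{n',z'}}=w_{n',z'}$. At the point $(a,b)$, only $n'=\pm a$ contribute, and
\[
\sum_{n'}\oint\frac{dz'}{2i\pi z'}\,z^{-n'}z'^{\,-n}\,w_{n',z'}(a,b)=\delta_{b,n}z^{-a}+\delta_{b,-n}z^{a}=w_{n,z}(b,-a).
\]
This proves \eqref{eq:Sint} for types (I) and (III). For type (II), moving $x'$ by $2h$ away from $s$ increases $\ell$ by two and changes a label $(n,z)$ to $(n+2h,\sigma z)$. It therefore multiplies $e$ by $\sigma^{n'}z'^{\,-2h}$. The kernel associated to \eqref{eq:II} is thus a geometric series, which converges uniformly to $K_\lambda$ on the contour.

For \eqref{eq:Smin}, we first show that
\begin{equation}\label{eq:phiS}
\phi^\eps_{s\bar s}(b,-a)=\frac1{4h}\sum_{t,\bar t\bmod 2h}\ \sum_{\eps'=\pm1}\eps^{t+\bar t}\eps'^{\,s+\bar s}\,q^{\bar s\bar t-st}\,\phi^{\eps'}_{t\bar t}(a,b).
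\end{equation}
The left side equals $\eps^ay^{-ab}q^{-a\bar s}\,\delta[b\equiv s-\bar s]$. On the right side, the sum over $\bar t$ sets $\bar t\equiv t-a$ and leaves
\[
\eps^ay^{-ab}q^{-a\bar s}\;\frac1{4h}\sum_{t,\eps'}(\eps'q^t)^{b-s+\bar s}.
\]
The two sides agree because $\eps'q^t$ runs twice over the $2h$-th roots of unity. Now antisymmetrise \eqref{eq:phiS} in $s$ and in $\bar s$. The factor $q^{\bar s\bar t-st}$ becomes $(q^{-st}-q^{st})(q^{\bar s\bar t}-q^{-\bar s\bar t})$, which is odd in $t$ and in $\bar t$. Grouping the four terms $(\pm t,\pm\bar t)$ gives \eqref{eq:Smin}.
\end{proof}

Each minimal module appears twice in \eqref{eq:Smin}, with equal coefficients. If $h+h'$ is odd, the choice $\eps=(-1)^s$ lists each of them once. For $h'=h-1$, we then recover the matrix of \cite{Ik1}:
\begin{equation}\label{eq:SIk}
\mathcal S_{(s,\bar s),(t,\bar t)}=(-1)^{(s+\bar s)(t+\bar t)}S_{st}S_{\bar s\bar t},\qquad S_{st}=\sqrt{\frac2h}\,\sin\frac{\pi st}h .
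\end{equation}
If $h$ and $h'$ are both odd, this choice lists only half of the minimal modules, and that half is not closed under $\Ss$.

\subsection{Modules of finite length}

\begin{theorem}\label{th:finite}
Let $q\in\C^\times$, and let $X$ be a finite linear combination of irreducible characters. The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is a linear combination of minimal characters;
\item[(b)] $\Ss X$ is a possibly infinite linear combination of irreducible characters, with finitely many terms at each level;
\item[(c)] the $\Gamma$-orbit of $X$ spans a finite-dimensional space.
\end{enumerate}
In particular, a simple module satisfies (b) or (c) if and only if it is minimal.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:S}, (a) implies (b) and (c). For the converses, consider a character \eqref{eq:II}. Let $x_0$ be the point of $\pm x+2h\Z$ with $\ell(x_0)=0$. Then \eqref{eq:II} differs from $(-1)^{\ell(x)}$ times the minimal character with label $\lab{s,x_0}_\eps$ by finitely many standard characters. After subtracting minimal characters, we may therefore assume that $X$ is a finite combination of the $w_\lambda$. Then $X(a,b)=0$ for large $|a|$, and we must show that $X=0$.

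We use the fact that a linear recurrence sequence indexed by $\Z$ vanishes if it has finite support. Under (b), each function $a\mapsto X(a,b)$ is a finite sum of exponentials, so it vanishes. Under (c), the sequence $j\mapsto(\Us^jX)(a,b)=X(a+jb,b)$ obeys a linear recurrence, so it vanishes for $b\neq0$. Each $b\mapsto X(a,b)$ is then a sum of exponentials supported at $b=0$, and again $X=0$.
\end{proof}

\subsection{Modules of arbitrary length}

Face models with $\beta\geq2$ have spaces of states of infinite length, and Theorem~\ref{th:finite} does not apply to them. We call \emph{modular family} a finite-dimensional $\Gamma$-stable space spanned by characters of modules. We write $\Gamma(L)$ for the principal congruence subgroup of level $L$.

\begin{theorem}\label{th:cong}
Let $q\in\C^\times$.
\begin{enumerate}
\item[(a)] Let $X$ be a character whose orbit spans a finite-dimensional space $V$. Then $X$ is fixed by a positive power of $\Ts$. Moreover, for some $M$, the restriction of $V$ to $\Gamma(M)$ is a direct sum of symmetric powers of the defining representation of $SL_2$.
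\item[(b)] Let $V$ be a modular family, or the span of a finite orbit of a character. Then $\Ts$ has finite order $L$ on $V$, and $\Gamma(L)$ acts trivially on $V$.
\item[(c)] An irreducible representation of $PSL_2(\Z)$ occurs in some modular family if and only if its kernel is a congruence subgroup and it has a nonzero $\Ts$-invariant vector.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:B}. Its only input from representation theory is that the $m_\mu$ in \eqref{eq:dec} are integers. Non-trivial symmetric powers do occur in (a). The module $\bigoplus_{n\geq1}n^2\,W_{n,1}$ has character $a^2$, whose orbit spans the quadratic forms in $(a,b)$.

\section{Fusion at roots of unity}

\paragraph{The fusion product.}
We use the product of \cite{IMD25} in its diagrammatic form. The space $(A\otimes B)(N)$ is spanned by multilinear symbols $[D;u,v]$, with $u\in A(L)$ and $v\in B(M)$. Here $D$ is a diagram in a disc with two holes, with $N$ outer nodes and with $L$ and $M$ nodes on the holes. The relations are
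\[
[D\cdot(\mu,\nu);u,v]=[D;\mu u,\nu v]
\]
for annular diagrams $\mu,\nu$. The product is commutative and distributive. Its unit is the vacuum module $\mathsf V$ of link states in a disc. The sign twist $\tau$, which changes $\Omega$ and $f$ to $-\Omega$ and $-f$, satisfies $\tau(A)\otimes B\cong\tau(A\otimes B)$. These facts are proved in \cite{IMD25}, see also \cite[Sec.~2]{Ik2}.

Let $N_{st}^u$ be the $A_{h-1}$ fusion numbers. The matrices $(N_s)_{tu}=N^u_{st}$ are determined by $N_0=0$, $N_1=\mathbf 1$ and $N_2N_s=N_{s-1}+N_{s+1}$, where $N_2$ is the adjacency matrix of $A_{h-1}$.

\begin{theorem}\label{th:fusion}
At every root of unity with $h\geq2$,
\begin{equation}\label{eq:fus}
\I^\eps_{s\bar s}\otimes\I^{\eps'}_{t\bar t}\;\cong\;\bigoplus_{u,\bar u=1}^{h-1}N_{st}^u\,N_{\bar s\bar t}^{\bar u}\;\I^{-\eps\eps'}_{u\bar u}.
\end{equation}
\end{theorem}

For $\eps=(-1)^s$ and $\eps'=(-1)^t$, we have $-\eps\eps'=(-1)^u$ on every nonzero term, so this is the rule conjectured in \cite{Ik1}. Its form is the one expected from the factorisation of the Drinfeld centre of a modular category \cite{Muger03}. The proof below does not use that factorisation.

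\paragraph{Adding a strand.}
We allow crossings, resolved by the Kauffman relation with coefficients $y$ and $y^{-1}$. Let $E$ and $\bar E$ be the two functors $N\mapsto N+1$ which add a strand along the cut of the annulus, one over the diagram and the other under it. For a module $A$, let $A^E(N)=A(N+1)$, with $\mu$ acting as $E\mu$. We define $A^{\bar E}$ in the same way.

\begin{property}\label{pr:E}
One has $A^E\otimes B\cong(A\otimes B)^E$, and likewise for $\bar E$.
\end{property}

\begin{proof}
Extend $E$ to diagrams with two holes by adding the strand along a fixed arc from the first hole to the outer boundary. This is compatible with gluing annuli along these two boundaries. Let $\cup:N\to N+2$ and $\cap:N+2\to N$ join the two added nodes. A cup or a cap slides along two parallel added strands, so
\[
E^2D\cdot(\cup,1)=\cup\cdot D,\qquad \cap\cdot E^2D=D\cdot(\cap,1),
\]
and the same holds for annular diagrams. We also have the zigzag relation $(E\cap)\cdot\cup=1$. Define
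\[
\Phi[D;u,v]=[ED;u,v],\qquad\Psi[D;u,v]=[\cap\cdot ED;\cup u,v].
\]
The map $\Phi$ is a morphism from $A^E\otimes B$ to $(A\otimes B)^E$. The map $\Psi$, in the opposite direction, is well defined because $E^2\mu\cdot\cup=\cup\cdot\mu$. Finally,
\begin{align*}
\Phi\Psi[D;u,v]&=[(E\cap)\cdot\cup\cdot D;u,v]=[D;u,v],\\
\Psi\Phi[D;u,v]&=[D\cdot(\cap,1);\cup u,v]=[D;(E\cap)\cup u,v]=[D;u,v].\qedhere
\end{align*}
\end{proof}

On the torus, adding the strand multiplies by the curve $(1,0)$ in the skein algebra. The product-to-sum formula of \cite{FG00} states that the two products of this curve with the Chebyshev element $(a,b)$ are $y^{\mp b}(a+1,b)+y^{\pm b}(a-1,b)$. We name the two functors so that
\[
X_{A^E}(a,b)=y^{-b}X_A(a+1,b)+y^{b}X_A(a-1,b),
\]
with $y$ replaced by $y^{-1}$ for $\bar E$. Thus $E$ sends $w_{\lab{s,x}_\eps}$ to $w_{\lab{s-1,x}_\eps}+w_{\lab{s+1,x}_\eps}$, and $\bar E$ acts in the same way on $x$. We deduce that
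\begin{equation}\label{eq:pieri}
(\I^\eps_{s\bar s})^E\cong\I^\eps_{s-1,\bar s}\oplus\I^\eps_{s+1,\bar s},\qquad
(\I^\eps_{s\bar s})^{\bar E}\cong\I^\eps_{s,\bar s-1}\oplus\I^\eps_{s,\bar s+1},
\end{equation}
where modules with an index $0$ or $h$ are zero. Indeed, the characters agree by \eqref{eq:min}, so the composition factors agree. The two braid transfer matrices are central, and act on $\I^\eps_{s\bar s}$ as $\eps(q^s+q^{-s})$ and $\eps(q^{\bar s}+q^{-\bar s})$ respectively \cite[App.~B]{Ik1}. On the two factors of the first module in \eqref{eq:pieri}, the first eigenvalue differs by $\eps(q-q^{-1})(q^s-q^{-s})\neq0$. That module therefore splits, and the second splits for the same reason.

\begin{proof}[Proof of Theorem~\ref{th:fusion}]
Since $\tau$ reverses $\eps$, we may take $\eps=\eps'=-1$, and we omit the signs. The vacuum module is generated by a state with $f=\beta$, so $\I_{11}=\mathsf V/R$ for a submodule $R$. The isomorphism $\mathsf V\otimes\mathsf V\cong\mathsf V$ fills the two holes with link states. Filling one hole turns $D$ into an annular diagram acting on the content of the other. Hence $R\otimes\mathsf V$ and $\mathsf V\otimes R$ both have image $R$ in $\mathsf V$. By the definition of the product, $\I_{11}\otimes\I_{11}$ is the quotient of $\mathsf V\otimes \mathsf V$ by these images, so $\I_{11}\otimes\I_{11}\cong\I_{11}$.

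Now let $B=\I_{t\bar t}$, and assume that $\I_{11}\otimes B\cong B$. Property~\ref{pr:E} and \eqref{eq:pieri} give
\[
(\I_{s-1,\bar s}\otimes B)\oplus(\I_{s+1,\bar s}\otimes B)\cong(\I_{s\bar s}\otimes B)^E,
\]
and similarly for $\bar E$. By induction on $s$ and $\bar s$, each $\I_{s\bar s}\otimes B$ is a summand of a finite direct sum of minimal modules, and hence is such a sum. Its multiplicities obey the recursion defining $N_s$ and $N_{\bar s}$. This proves \eqref{eq:fus} for this $B$. The case $B=\I_{11}$ and commutativity show that the assumption holds for every $(t,\bar t)$.
\end{proof}

\section{Examples}

\subsection{Periodic face models}

Consider a face model of \cite{Ik1} with adjacency matrix $G$ and periodic space of states $\Vh$. This module is semisimple, because it has an invariant inner product. The shift rotates closed paths and $f$ acts as $G$, so $t(a,b)=\tr\,G^{\gcd(a,b)}$. Hence
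\begin{equation}\label{eq:per}
X_{\Vh}(a,b)=g(\gcd(a,b)),\qquad g(d):=\tr\,C_d(G).
\end{equation}
For $n\geq1$, we obtain $m_{n,z}=\frac1n\sum_{b=1}^ng(\gcd(n,b))\,z^{-b}$ if $z^n=1$, and $m_{n,z}=0$ otherwise. Sums of this kind are familiar from \cite{DSZ87,RJ07}. Together with \eqref{eq:dec}, they give the whole decomposition in closed form.

For the psu(2)$_5$ model, $g(1),\dots,g(6)=2,0,5,8,12,21$. At $n=6$, the multiplicities for $z=1,\ e^{\pm i\pi/3},\ e^{\pm2i\pi/3},\ -1$ are $5,3,4,2$, in agreement with \cite{Ik1}.

\subsection{The twisted $A_n$ model}

Let $n=h-1$ and $q=e^{i\pi(h-1)/h}$, and write $X_{s\bar s}$ for the character of $\I_{s\bar s}$, with $\eps=(-1)^s$. Let $\Vh_m$ be the space of states with a seam of type $m$. We use two facts which do not depend on computer algebra. First, $\Vh\cong\bigoplus_t\I_{tt}$, and the topological operator $Y_m$ acts on $\I_{tt}$ as $S_{tm}/S_{t1}$ \cite{IMD26,Ik1}. Second, reading the seam in the two directions of the torus gives $\chi_{\Vh_m}(\mu)=\chi_{\Vh}(Y_m\tilde\mu)$ for the traces $\chi$ of \cite[Sec.~4.2]{Ik1}. We proved \eqref{eq:SIk} without reference to this model, so we may apply it:
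\[
X_{\Vh_m}=\sum_t\frac{S_{tm}}{S_{t1}}\,\Ss X_{tt}
=\sum_{s,\bar s}\Big(\sum_t\frac{S_{tm}S_{ts}S_{t\bar s}}{S_{t1}}\Big)X_{s\bar s}
=\sum_{s,\bar s}N_{s\bar s}^m\,X_{s\bar s}.
\]
Since $\Vh_m$ is semisimple, it follows that $\Vh_m\cong\bigoplus_{s,\bar s}N^m_{s\bar s}\,\I_{s\bar s}$ for all $h$ and $m$.

\subsection{Modular invariant modules}

We recall the classification of \cite{CIZ87}. Let $M$ be a matrix of non-negative integers with $M_{11}=1$, which commutes with $(S_{st})$ and with $\mathrm{diag}(e^{i\pi s^2/2h})$. Then its diagonal entries are the multiplicities of the exponents of an ADE diagram with Coxeter number $h$. For odd $h$, $M$ is the identity.

\begin{corollary}
Let $q\in\C^\times$, and let $A\neq0$ be a module of finite length with $\Gamma$-invariant character. Then $q^2$ has finite order $h\geq2$, all composition factors of $A$ are minimal, and $2\cos(\pi/h)$ is an eigenvalue of $f$ on $A(0)$. If this eigenvalue has algebraic multiplicity one, then $X_A$ is given by \eqref{eq:per}, where $G$ is an ADE or tadpole diagram with Coxeter number $h$.
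\end{corollary}

\begin{proof}
The first two claims follow from Theorem~\ref{th:finite}. By invariance, $X_A(d\gamma)=X_A(0,d)=\tr\,C_d(f)$, so it suffices to find the spectrum of $f$. Invariance under $\Ts$ means that the twist $\theta=\eps^{s+\bar s}y^{s^2-\bar s^2}$ equals $1$ on every factor. If $q$ has even order, then $\theta^2=1$ forces $s+\bar s$ to be even.

We first reduce to $q=q_0:=e^{i\pi(h-1)/h}$. The values $X_A(d\gamma)=X_A(d,0)$ are integers, so in the expansion of $X_A$ over \eqref{eq:min} we may replace $y$ by any Galois conjugate. This leaves only the case $q=-q_0$ with $h$ odd. Then $q$ has even order, so $X_A$ vanishes for odd $a$, and by $\Ss$-invariance also for odd $b$. For even $s+\bar s$, the change $q\to-q$ turns $X^\eps_{s\bar s}$ into $(-1)^{ab/2}X^{(-1)^s\eps}_{s\bar s}$. Since $(-1)^{ab/2}X_A=X_A$, we may again take $q=q_0$.

Write $X_A=\sum M_{s\bar s}X_{s\bar s}$. The eigenvalue $2\cos(\pi s/h)$ of $f$ has multiplicity $M_{ss}$. By \eqref{eq:SIk}, $M_{11}=\sum S_{1t}S_{1\bar t}M_{t\bar t}>0$. Assume now that $M_{11}=1$. If $M_{s\bar s}=0$ whenever $s+\bar s$ is odd, the classification above applies directly.

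Otherwise $h$ is odd. Let $P_{ij}$ be the sum of $S_{1t}S_{1\bar t}M_{t\bar t}$ over $(t,\bar t)\equiv(i,j)$ modulo $2$. For odd $s+\bar s$, we have $\theta^h=(-1)^sy^h$, so $\theta=1$ fixes the parity of $s$. Hence exactly one of $P_{01},P_{10}$ is nonzero; call it $P$. Using $S_{h-1,t}=(-1)^{t+1}S_{1t}$, the $\Ss$-invariance gives
\[
1=P_{11}+P_{00}+P,\qquad M_{h-1,h-1}=P_{11}+P_{00}-P,\qquad\{M_{1,h-1},M_{h-1,1}\}=\{P_{11}-P_{00}\pm P\}.
\]
Since $M_{h-1,h-1}<1$, it vanishes, and $P=\frac12$. Then $P_{11}-P_{00}-P=-2P_{00}$ is non-negative, so $P_{00}=0$.

Finally, consider the invariant function equal to $2X_A$ on $(2\Z)^2$ and to zero elsewhere. Since $(-1)^bX_{s\bar s}=X_{h-s,h-\bar s}$, its matrix is $M_{s\bar s}+M_{h-s,h-\bar s}$ for even $s+\bar s$, and zero otherwise. Its $(1,1)$ entry is $1$, so it is the identity. Therefore $M_{ss}=1$ for odd $s$ and $M_{ss}=0$ for even $s$. These are the exponents of the tadpole with $(h-1)/2$ nodes.
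\end{proof}

\section{Conclusion}

The modular transformation of the irreducible affine TL characters is now known for every loop weight. Among simple modules, a discrete transformation law singles out the minimal ones, and these obey the Verlinde rules at every root of unity. Modules of infinite length give many more modular families, all of them with a congruence kernel.

We have not classified the individual modular invariant modules of infinite length. The fusion of non-minimal simple modules at roots of unity is also left open.

\appendix
\section*{Appendix}

\section{Structure of the standard modules}\label{app:A}

We prove Property~\ref{pr:I} by inverting $w_\mu=\sum_{\lambda\succeq\mu}X_{I_\lambda}$.

\paragraph{Generic cases.}
A label which is not of the form $\lab{s,x}_\eps$ has no successor. If $q$ is not a root of unity, $(s,x)$ is determined by the label up to an overall sign. For $sx\leq0$ there is no successor, and for $sx>0$ the only one is $\lab{s,-x}_\eps$.

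\paragraph{Roots of unity.}
The other ways of writing $\lab{s,x}_\eps$ are obtained from
\[
\lab{s,x}_\eps=\lab{-s,-x}_\eps=\lab{s+h,x+h}_{\sigma\eps}.
\]
Fix $s$ and $\eps$, and call the multiples of $h$ \emph{walls}. The relations \eqref{eq:order} then read as follows: $\lab{s,x}_\eps\prec\lab{s,x'}_\eps$ when $x'$ is the mirror image of $x$ in a wall which has $x$ and $s$ strictly on the same side. Equivalently, $x+x'\in2h\Z$ and $|x-s|<|x'-s|$. All successors therefore lie in the set $\mathcal O=\pm x+2h\Z$. Two distinct points $x',x''$ give the same label only if $s$ is a wall and $x''=2s-x'$.

If $x$ is a wall, any two points of $\mathcal O$ have their sum in $2h\Z$. If $s$ is a wall, the same holds after replacing one of them by its mirror image in $s$, if necessary. In both cases the labels form a chain ordered by level, which gives type (I).

If neither is a wall, $\mathcal O$ has exactly one point between any two consecutive walls. Number these points by $i\in\Z$, starting from the interval containing $s$, so that $\ell=|i|$. Every allowed reflection increases $|i|$. A point $i\geq0$ can be reflected to both $i+1$ and $-i-1$, and symmetrically for $i\leq0$. Hence $x'\prec x''$ if and only if $\ell(x')<\ell(x'')$. There are two points for each $\ell\geq1$, so the M\"obius function of this order is $(-1)^{\ell(x'')-\ell(x')}$. This gives \eqref{eq:II}.

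\paragraph{The exceptional label.}
Let $\beta=0$ and $\lambda=(0,i)=\lab{1,1}_\eps$. This label has level zero, so $I_\lambda$ occurs in no other standard module. It has $I_\lambda(0)=\C$ with $f=0$, and $I_\lambda(N)=0$ for $N>0$. Its character is thus $2\cos(\pi\gcd(a,b)/2)$. This equals $2$ on $(4\Z)^2$, equals $-2$ on the rest of $(2\Z)^2$, and vanishes elsewhere. Formula \eqref{eq:min} with $h=2$ gives the same values. So \eqref{eq:II}, and with it the multiplicity formula, holds for this label too.

\section{Proof of the congruence property}\label{app:B}

Let $X=\sum m_{n,z}w_{n,z}$ be a character whose orbit spans a space $V$ of finite dimension $R$. For $Z\in V$, the sequence
\begin{equation}\label{eq:rec}
j\mapsto Z(a+jb,b)=(\Us^jZ)(a,b),\qquad j\in\Z,
\end{equation}
obeys the recurrence given by the characteristic polynomial of $\Us$ on $V$. It is thus an exponential polynomial $\sum_\kappa Q_\kappa(j)\kappa^j$, with $\kappa$ in the spectrum $\Sigma$ of $\Us$. It vanishes identically if it has $R$ consecutive zeros. We call the $\Gamma$-orbit $\{d\gamma:\gamma\text{ primitive}\}$ the \emph{shell} $d$.

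\paragraph{Step 1: the twists are roots of unity.}
We have $\Ts w_{n,z}=z^nw_{n,z}$. Hence the twists $z^n$ with $m_{n,z}\neq0$ are roots of the characteristic polynomial of $\Ts$ on $V$. So $X$ is a finite sum of the functions $X^\theta=\sum_{z^n=\theta}m_{n,z}w_{n,z}$. Each of them is a polynomial in $\Ts$ applied to $X$, and lies in $V$.

Fix $d\geq1$ and a basis of $V$. Let $K\subset\C$ be the field generated by the twists $\theta$, the matrix entries of $\Ss$ and $\Ts$, the coordinates of the $X^\theta$, and the values of the basis functions at $(d,0)$. It is finitely generated, and it contains all values of the $X^\theta$ on the shell $d$. Let $K'$ be obtained from $K$ by adjoining all roots of unity.

Suppose that $\theta$ is not a root of unity. We claim that $\theta$ has no $p$-th root in $K'$ when $p$ is a large prime. The group $K^\times$ is free abelian modulo its finite torsion subgroup \cite{May72}. So for large $p$, the field $K$ contains neither a $p$-th root of $\theta$ nor $\zeta_p=e^{2i\pi/p}$. A root of the irreducible polynomial $x^p-\theta$ lying in the abelian extension $K'$ would generate a Galois extension of degree $p$. That extension would contain $\zeta_p$, so $[K(\zeta_p):K]$ would divide both $p$ and $p-1$. This contradicts $\zeta_p\notin K$.

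Now let $(a,b)$ be primitive with $a>0$ and $X^\theta(da,db)\neq0$. Choose $z_0$ with $z_0^{da}=\theta$. Then $X^\theta(da,db)$ is $z_0^{db}$ times an integer combination of roots of unity, so $z_0^{db}\in K'$. Since also $z_0^{da}\in K'$, we get $z_0^d\in K'$. This is an $a$-th root of $\theta$, so $a$ has no large prime factor.

For any primitive $(a,b)$ with $b>0$, the Chinese remainder theorem provides $R$ consecutive positive terms $a+jb$, each with a large prime factor. By \eqref{eq:rec}, $X^\theta(da,db)=0$. Also $X^\theta(d,0)=\theta^{-1}X^\theta(d,d)=0$ and $X^\theta(0,0)=0$. As $d$ was arbitrary, $X^\theta=0$. Thus all twists are roots of unity, and $\Ts^{L_0}X=X$ for some $L_0\geq1$.

\paragraph{Step 2: periodicity in $b$.}
Fix $d\geq1$, and put $Y(a,b)=X(da,db)$ for primitive $(a,b)$. For $a>0$, we have
\[
Y(a,b)=\sum_zm_{da,z}\,z^{db},\qquad z^{daL_0}=1 .
\]
These values are cyclotomic numbers in $K$. The algebraic numbers in $K$ form a number field, so all these values lie in one field $\Q(\zeta_M)$. We may assume that $L_0$ divides $M$.

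Let $b\equiv b'$ modulo $M$, with both coprime to $a$. Since $b$ is invertible modulo $a$, there is $k\equiv1$ modulo $M$ such that $kb\equiv b'$ modulo $aM$. This $k$ is coprime to $aM$, and we may choose it coprime to $d$ as well. The automorphism $\zeta\mapsto\zeta^k$ of $\Q(\zeta_{daM})$ fixes $\Q(\zeta_M)$ and the integers $m_{da,z}$. Hence
\[
Y(a,b)=\sum_zm_{da,z}\,z^{dkb}=Y(a,b').
\]

\paragraph{Step 3: polynomiality in $a$.}
Fix a class $r$ modulo $M$, and let $e=\gcd(r,M)$. For $a>0$ coprime to $e$, let $\varphi(a)$ be the common value of $Y(a,b)$ over $b\equiv r$ coprime to $a$. By Dirichlet's theorem, the set $\mathcal P$ of primes $p$ with $ep\equiv r$ modulo $M$ is infinite. For $p\in\mathcal P$ and $a>0$ coprime to $ep$, the sequence
\[
\varphi(a+jep)=Y(a+jep,ep),\qquad j\geq0,
\]
is an exponential polynomial with bases in $\Sigma$.

Let $\kappa$ be a base which occurs in it. For all large $p'\in\mathcal P$, we have $p'\nmid a$, and raising to the power $p'$ is injective on $\Sigma$. So $\kappa^{p'}$ occurs in the sequence $\varphi(a+jepp')$. Exchanging the roles of $p$ and $p'$ shows that the bases of this sequence are $p$-th powers of elements of $\Sigma$. Thus $\kappa^{p'}$ lies in a fixed finite set for infinitely many $p'$, and $\kappa$ is a root of unity.

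Let $N_0$ be a common multiple of the orders of the roots of unity in $\Sigma$. For each $p\in\mathcal P$, the function $\varphi$ is polynomial on every progression of difference $epN_0$ whose terms are coprime to $ep$. Fix a class modulo $eN_0$ coprime to $e$, and use only primes $p\nmid eN_0$. Within this class, two such progressions belonging to different primes have infinite intersection. Their polynomials therefore all coincide. These progressions cover the class, so $\varphi$ is a polynomial on it.

Hence, for $a>0$, $Y(a,b)$ is a polynomial in $a$ which depends only on the class of $(a,b)$ modulo $M'=MN_0$. For $b\neq0$, the sequence $j\mapsto Y(a+jM'b,b)$ obeys a recurrence on all of $\Z$, so the same polynomial is valid for $a\leq0$. The remaining point is covered by $Y(-1,0)=Y(-1,M')$.

\paragraph{Proof of (a).}
Since $V$ is finite-dimensional, restriction to the origin and finitely many shells is injective on $V$. Let $M$ now be a common multiple of the corresponding moduli $M'$. On each of these shells, every element of $V$ is polynomial, of bounded degree, on each class modulo $M$. The group $\Gamma(M)$ preserves these classes. As a representation of $\Gamma(M)$, the space $V$ is therefore a subquotient of a finite sum of spaces of polynomials in $(a,b)$ of bounded degree. Since $\Gamma(M)$ is Zariski dense in $SL_2$, such a subquotient is a direct sum of symmetric powers.

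\paragraph{Proof of (b).}
For a finite orbit, $\Ts$ clearly has finite order on $V$. For a modular family, this follows from (a) applied to each spanning character. A non-trivial power of $\Ts$ has infinite order on every non-trivial symmetric power. So by (a), some $\Gamma(M)$ acts trivially on $V$. The kernel also contains $-1$ and all conjugates of $\Ts^L$. By Wohlfahrt's theorem \cite{Wohl64}, a congruence subgroup with this property contains $\Gamma(L)$.

\paragraph{Proof of (c).}
An irreducible subrepresentation of a modular family has a congruence kernel by (b). Evaluation at some point $(0,d)$ is a nonzero $\Ts$-invariant linear form on it. Since $\Ts$ has finite order, there is also a nonzero invariant vector.

Conversely, fix $L$. For $c\in\Z/L\Z$ and $\zeta^L=1$, the direct sum of the $W_{n,\zeta}$ over all integers $n\equiv c$ modulo $L$ has character
\[
\mathbf 1_{a\equiv c}\,\zeta^b+\mathbf 1_{a\equiv-c}\,\zeta^{-b}.
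\]
These characters span all even functions on $(\Z/L\Z)^2$, which therefore form a modular family. This family contains the representation of $SL_2(\Z/L\Z)$ induced from the trivial representation of $\langle-1,\Ts\rangle$. By Frobenius reciprocity, it contains every irreducible representation of $PSL_2(\Z)$ which is trivial on $\Gamma(L)$ and has a nonzero $\Ts$-invariant vector. \qed

\end{document}
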